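\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\g}{\mathfrak g}
\newcommand{\df}[1]{\emph{#1}}

\begin{document}
\title[Local symmetry by successive corrections]%
{Local symmetry of Cartan algebroids\\ by successive corrections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  By a theorem of Blaom, a Cartan algebroid is locally symmetric if
  and only if its connection is flat, and is then symmetric provided
  the base is simply connected. Earlier proofs take the existence of
  parallel frames from integrability theory.

  We give a complete proof in which one inequality replaces that
  theory: on a small ball, subtracting from a frame the radial integral
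  of its covariant derivative at least halves that derivative. No
  theorem on differential equations is needed.
\end{abstract}
\maketitle

\section{Introduction}
\'Elie Cartan regarded curvature as what separates a geometric
structure from a symmetric one. Blaom \cite{Blaom} turned this view
into a theorem about Lie algebroids. A \df{Cartan algebroid} is a Lie
algebroid carrying a connection suitably adapted to its bracket, and
the \df{symmetric} ones are those defined by Lie algebra actions. His
Theorem A identifies local symmetry with flatness of the connection,
and makes the symmetry global on a simply connected base. Our purpose
is to prove this theorem, in full, by simpler means.

The theorem has an algebraic, a topological and an analytic part. The
first says that a frame of parallel sections spans a Lie algebra. The
second passes from local parallel frames to a global one. Each takes a
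paragraph. The difficulty lies in the third part, which produces local
parallel frames from the vanishing of curvature.

The usual elementary route to such frames has three stages. One solves
the equation of parallel transport along the rays of a chart. One then
shows that the solution depends smoothly on the ray. Finally one
differentiates across the rays, and uses flatness and the uniqueness of
solutions to see that the remaining covariant derivatives vanish. The
first two stages rest on the general theory of ordinary differential
equations, as does the alternative route through the Frobenius theorem.

Here the three stages are replaced by a single estimate. We correct an
approximately parallel frame $F$ by an explicit integral $CF$, and show
that
\[
  \|\nabla(F-CF)\|\le\tfrac12\|\nabla F\|
\]
in the supremum norm. When the correction is repeated, this one
inequality makes the frames converge, makes their derivatives converge,
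and makes the limit parallel.

The earlier proofs of Theorem A are brief because they quote the
existence of parallel frames. The simplification claimed here concerns
the whole argument, with that step included. It uses no groupoids, no
Frobenius theorem, no parallel transport, and no theorem on the
existence, uniqueness or smooth dependence of solutions of differential
equations. Beyond calculus, the only result we quote is the lifting
criterion for covering spaces.

\subsection*{Paper outline}
In Sect.\,\ref{symmetries} we give the definitions, state Theorem A and
reduce it to the existence of parallel frames. The examples of
Sect.\,\ref{examples} show that every proof must establish this
existence, and that simple connectivity cannot be dropped. The frames
are constructed in Sect.\,\ref{frames}, whose main point is Lemma
\ref{correction}. Lemmas and propositions are cited by the number of
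their subsection.

\subsection*{Background}
Blaom obtains parallel frames as a classical fact, which he derives
from Lie's second theorem for groupoids \cite{Blaom}. Later proofs of
Theorem A are given by Arias Abad and Crainic \cite[Proposition
2.12]{AC} and by Salazar \cite[Proposition 5.3.1]{Salazar}, and two are
sketched by Accornero, de Melo and Struchiner \cite[\S2.3]{AMS}. All of
them take as known that a flat bundle over a simply connected base has
a parallel frame. For the Frobenius route to that fact, see
\cite[Theorem 2.48]{OV}. Our algebraic step (\ref{parallel}) is Blaom's,
and our topological step (\ref{global}) is the standard monodromy
argument.

The analytic step also has antecedents. The radial integral is the
homotopy operator of the Poincar\'e lemma. Our approximations are the
Picard iterates for transport along rays. They are also the partial
sums of a series studied by Kycia and \v Silhan \cite{KS}, who obtain
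convergence by estimating its terms. The idea of using a homotopy
formula and an integrability condition to shrink the \emph{error}
comes from iterative proofs in complex geometry, such as the rapidly
convergent scheme of Gong and Webster for CR vector bundles \cite{GW}.
Lemma \ref{correction} is a linear, real-variable form of that idea. We
know no earlier source for it, although one may exist in the large
literature on total differential equations.

\section{Symmetries and parallel frames}\label{symmetries}
Throughout, $M$ is a smooth connected manifold. Vector bundles have
finite rank, and their sections and connections are smooth.

\subsection{Action algebroids}
A \df{Lie algebroid} is a vector bundle $\g$ over $M$ with a Lie bracket
on $\Gamma(\g)$ and a bundle map $\#\colon\g\to TM$, the \df{anchor}.
The anchor is required to preserve brackets of sections, and
\begin{equation}\label{leibniz}
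  [fX,hY]=fh\,[X,Y]+f\,dh(\#X)\,Y-h\,df(\#Y)\,X
\end{equation}
for all functions $f,h$ and sections $X,Y$. By \eqref{leibniz}, the
bracket restricts to open subsets of $M$, and it is determined by the
anchor and by the brackets of the members of a frame.

An \df{action} of a finite-dimensional Lie algebra $\g_0$ is a
homomorphism $\g_0\to\Gamma(TM)$. Its \df{action algebroid} is the
bundle $\g_0\times M$, anchored by the action, with the bracket that
extends that of $\g_0$ from the constant sections by \eqref{leibniz}.
The \df{canonical connection} on $\g_0\times M$ is the one for which
constant sections are parallel.

\subsection{Cartan algebroids}
The following notions are those of \cite{Blaom}.
\begin{definition}
  A \df{Cartan algebroid} $(\g,\nabla)$ is a Lie algebroid $\g$ with a
  linear connection $\nabla$ such that
  \begin{equation}\label{compat}
    \nabla_V[X,Y]=[\nabla_VX,Y]+[X,\nabla_VY]
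      +\nabla_{\bar\nabla_YV}X-\nabla_{\bar\nabla_XV}Y
  \end{equation}
  for all $X,Y\in\Gamma(\g)$ and $V\in\Gamma(TM)$, where
  $\bar\nabla_XV:=\#\nabla_VX+[\#X,V]$. It is \df{symmetric} if some
  bundle isomorphism over the identity of $M$, preserving anchor,
  bracket and connection, identifies it with an action algebroid with
  the canonical connection. It is \df{locally symmetric} if $M$ is
  covered by open sets over which it is symmetric.
\end{definition}
These open sets may be taken connected, by passing to components. As
usual, $\nabla$ is \df{flat} if its curvature tensor
$R(V,W):=\nabla_V\nabla_W-\nabla_W\nabla_V-\nabla_{[V,W]}$ vanishes.

\subsection{Parallel frames}\label{parallel}
Consider any vector bundle with connection, and a frame
$F=(X_1,\dots,X_k)$ of parallel sections over an open set $U$. Every
section over $U$ has the form $Ff=\sum_l f^lX_l$, with
$f\colon U\to\mathbb R^k$, and
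\begin{equation}\label{constant}
  \nabla(Ff)=F\,df.
\end{equation}
So a section is parallel exactly when its coefficients are locally
constant.

\begin{lemma}
  A Cartan algebroid $(\g,\nabla)$ is symmetric over a connected open
  set $U$ if and only if it has a parallel frame over $U$.
\end{lemma}
\begin{proof}
  In an action algebroid, a basis of the Lie algebra is a parallel
  frame. Conversely, let $F$ be a parallel frame over $U$, and let
  $\g_0$ be the space of parallel sections over $U$. By
  \eqref{constant}, $F$ is a basis of $\g_0$. Hence the evaluation map
  \[
    \g_0\times U\to\g|_U,\qquad (X,m)\mapsto X(m),
  \]
  is a bundle isomorphism carrying the canonical connection to
  $\nabla$. Each term on the right of \eqref{compat} vanishes when $X$
  and $Y$ are parallel, so $\g_0$ is a Lie subalgebra of
  $\Gamma(\g|_U)$. It acts on $U$ through the anchor. By construction,
  evaluation preserves anchors and the brackets of constant sections.
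  By \eqref{leibniz} it preserves all brackets.
\end{proof}

\subsection{Flatness and symmetry}
We can now state the theorem and assemble its proof.
\begin{theoremA}[Blaom \cite{Blaom}]
  Let $(\g,\nabla)$ be a Cartan algebroid over $M$. Flatness of
  $\nabla$ is necessary and sufficient for local symmetry. If these
  conditions hold and $M$ is simply connected, then $(\g,\nabla)$ is
  symmetric.
\end{theoremA}
\begin{proof}
  The tensor $R$ annihilates parallel sections, so it vanishes wherever
  there is a parallel frame. Conversely, if $R=0$, then there is a
  parallel frame near each point, by Proposition \ref{local} below. If
  in addition $M$ is simply connected, there is one over all of $M$, by
  Proposition \ref{global} below. Both assertions now follow from Lemma
  \ref{parallel}.
\end{proof}

\section{Examples}\label{examples}
\subsection{Vector bundles}\label{bundles}
Could the Lie algebroid structure be used to avoid constructing
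parallel frames? Give an arbitrary vector bundle the zero anchor and the
zero bracket. Then every connection satisfies \eqref{compat}, since all
terms vanish. By Lemma \ref{parallel}, Theorem A says in this case that
a flat bundle has parallel frames locally, and globally if the base is
simply connected. So any complete proof of Theorem A must prove this
statement.

\subsection{The circle}
Apply \ref{bundles} to the trivial line bundle over
$\mathbb R/\mathbb Z$, with the connection $\nabla=d+d\theta$. The local
parallel sections are the functions $ce^{-\theta}$, and none is periodic
unless $c=0$. This Cartan algebroid is locally symmetric but not
symmetric.

\section{Constructing parallel frames}\label{frames}
In this section $E$ is a vector bundle of rank $k$ over $M$, with a flat
connection $\nabla$. Nothing above is used except \eqref{constant}.

\subsection{The correction}\label{correction}
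Choose coordinates $x^1,\dots,x^n$ centered at a given point of $M$, and
trivialize $E$ near that point. Covariant differentiation along
$\partial_i:=\partial/\partial x^i$ becomes
\[
  \nabla_i=\partial_i+A_i,
\]
where $A_i$ is a smooth $k\times k$ matrix function. We let $\nabla_i$
act on matrix functions column by column. Flatness says that
$\nabla_i\nabla_j=\nabla_j\nabla_i$.

Write $|\cdot|$ for the operator norm on matrices. Fix $a>0$ such that
$|A_i|\le a$ near the origin for all $i$. Then take $r>0$ so small that
these bounds hold on
\[
  B:=\{x:\ |x^1|+\dots+|x^n|<r\},
\]
and that $ar\le\frac14$. For a smooth $k\times k$ matrix function $F$ on
$B$, put
\[
  F_i:=\nabla_iF,\qquad \|\nabla F\|:=\max_i\,\sup_B|F_i|,
\]
and define the \df{correction} of $F$ to be the smooth function
\[
  (CF)(x):=\int_0^1\sum_jx^jF_j(tx)\,dt,\qquad x\in B.
\]

\begin{lemma}
  If $\|\nabla F\|$ is finite, then
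  \[
    \sup_B|CF|\le r\|\nabla F\|\qquad\text{and}\qquad
    \|\nabla(F-CF)\|\le\tfrac12\|\nabla F\|.
  \]
\end{lemma}
\begin{proof}
  The first inequality is immediate. For the second, integrate the
  derivative of $t\mapsto tF_i(tx)$, and differentiate $CF$ under the
  integral sign, to obtain
  \begin{align*}
    F_i(x)&=\int_0^1\Big(F_i(tx)
       +t\sum_jx^j(\partial_jF_i)(tx)\Big)\,dt,\\
    \partial_i(CF)(x)&=\int_0^1\Big(F_i(tx)
       +t\sum_jx^j(\partial_iF_j)(tx)\Big)\,dt.
  \end{align*}
  Flatness gives $\nabla_jF_i=\nabla_iF_j$, that is,
  \begin{equation}\label{flat}
    \partial_jF_i-\partial_iF_j=A_iF_j-A_jF_i.
  \end{equation}
  Since $\nabla_i(F-CF)=F_i-\partial_i(CF)-A_i\,CF$, it follows that
  \[
    \nabla_i(F-CF)(x)
    =\int_0^1t\sum_jx^j(A_iF_j-A_jF_i)(tx)\,dt-A_i(x)\,(CF)(x).
  \]
  The integral has norm at most $\frac12\cdot r\cdot2a\|\nabla F\|$, and
  the last term has norm at most $ar\|\nabla F\|$. The total is
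  $2ar\|\nabla F\|\le\frac12\|\nabla F\|$.
\end{proof}

\subsection{Local frames}\label{local}
It remains to repeat the correction.
\begin{proposition}
  The bundle $E$ has a parallel frame over $B$.
\end{proposition}
\begin{proof}
  Let $F^0$ be the identity matrix $I$, and put $F^{N+1}:=F^N-CF^N$.
  Since $\|\nabla I\|\le a$, Lemma \ref{correction} gives
  \[
    \|\nabla F^N\|\le2^{-N}a\qquad\text{and}\qquad
    \sup_B|F^{N+1}-F^N|\le2^{-N}ar\le2^{-N-2}.
  \]
  So $F^N$ converges uniformly to some $F$ with $|F-I|\le\frac12$. In
  particular $F$ is everywhere invertible. Moreover
  \[
    \partial_iF^N=\nabla_iF^N-A_iF^N\longrightarrow-A_iF
    \qquad\text{uniformly on }B.
  \]
  Therefore $F$ is of class $C^1$ and $\partial_iF=-A_iF$. By this
  equation, $F$ is of class $C^{l+1}$ whenever it is of class $C^l$, so
  it is smooth. Its columns form a parallel frame.
\end{proof}

\begin{remark}
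  Flatness entered only in \eqref{flat}, where it removes every
  derivative of the $F_i$ from the estimate. This is why the supremum
  norm suffices, and why no derivative of the $A_i$ has to be bounded.
\end{remark}

\subsection{Global frames}\label{global}
We use the following case of the lifting criterion \cite[Proposition
1.33]{Hatcher}, obtained by lifting the identity map: \emph{a covering
map onto a simply connected manifold has a continuous section.}
\begin{proposition}
  If $M$ is simply connected, then $E$ has a parallel frame over $M$.
\end{proposition}
\begin{proof}
  Let $P$ be the set of all bases of fibers of $E$, and $p\colon P\to M$
  the projection. Call the image $F(U)\subset P$ of a parallel frame $F$
  over an open set $U$ a \df{sheet}. For such an $F$, the set
  $p^{-1}(U)$ is the disjoint union of the sheets $(Fc)(U)$, with
  $c\in\mathrm{GL}_k(\mathbb R)$. By Proposition \ref{local}, these sets
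  $U$ cover $M$. By \eqref{constant}, two parallel frames that agree at
  a point agree near it.

  The sheets are therefore a basis for a topology on $P$. In this
  topology $p$ maps each sheet $F(U)$ homeomorphically onto $U$, so $p$
  is a covering map and has a continuous section. Near any point this
  section takes values in a single sheet $F(U)$, and hence coincides
  with $F$. It is thus a smooth parallel frame over $M$.
\end{proof}
This completes the proof of Theorem A.

\end{document}
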